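\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eth}{\mathbb{E}_{th}}
\newcommand{\Ml}{M_{lat}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Single File Diffusion from an Arbitrary Homogeneous Initial State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-square-displacement (MSD) of a tagged particle among hard-core point Brownian particles on an infinite line, for any translation invariant initial state with a well defined density. Using the Jepsen line we split the MSD exactly into two terms. The first is thermal, and at long times it always equals the MSD for a lattice initial condition. The second is the cost of transporting the initial configuration onto its own smoothed density. Hence no initial state has a smaller generalized diffusion coefficient than the lattice. We give a necessary and sufficient condition for attaining this minimum, and another for the $t^{1/2}$ law itself. Both involve the fluctuations of the square root of the particle number. The Fano factor, proposed as the only relevant property of the initial state, fixes the amplitude under a Lindeberg condition but not in general: states with exactly the pair correlation of the equilibrium gas realize every amplitude between the lattice and equilibrium values. For independent power-law gaps of infinite variance we find the exponent and the amplitude in closed form.
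\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle that cannot pass its neighbors spreads subdiffusively, $\langle X^2\rangle\sim 2D_{1/2}t^{1/2}$. The theory of this single file motion goes back to Refs.~\cite{Harris,Jepsen,Levitt,DGL}, and the effect has been observed in zeolites and in colloidal channels \cite{Hahn,Wei}.

The coefficient $D_{1/2}$ depends on how the system is prepared. For point particles with density $\rho$ and free diffusion coefficient $D$, Leibovich and Barkai \cite{LB} showed that a lattice initial condition gives
\begin{equation}
\langle X^2(t)\rangle\sim \Ml(t)\equiv\rho^{-1}\sqrt{2Dt/\pi},
\label{lat}
\end{equation}
while the equilibrium (Poisson) state gives $\sqrt2\,\Ml$. This confirmed a prediction of Ref.~\cite{Lizana}; the same factor had appeared in the random average process \cite{RM}. Later work treated large deviations in the quenched and annealed ensembles \cite{KMS,SD,Jangid}, scaling arguments for non-thermal states \cite{LLA}, and prescribed inhomogeneous profiles \cite{CK}.

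To our knowledge, the most general result for homogeneous states is due to Banerjee, Jack and Cates \cite{BJC}. Let $V(\ell)$ be the variance of the initial number of particles in an interval of length $\ell$. From macroscopic fluctuation theory, with a Gaussian approximation for the initial density, they obtained
\begin{equation}
\langle X^2(t)\rangle\sim\big[1+(\sqrt2-1)\alpha\big]\Ml(t),\qquad \alpha=\lim_{\ell\to\infty}\frac{V(\ell)}{\rho\ell}.
\label{fano}
\end{equation}
They concluded that the memory of the initial state is carried by one static number, the Fano factor $\alpha$.

Here we treat all homogeneous initial states, without that approximation. In Sec.~\ref{s:jepsen} we derive an exact formula for the MSD, which shows that Eq.~(\ref{lat}) is the smallest possible long time value. Which states attain it, and which obey the $t^{1/2}$ law at all? Sec.~\ref{s:class} answers both questions with necessary and sufficient conditions. Does the Fano factor determine $D_{1/2}$? In Sec.~\ref{s:fano} we prove Eq.~(\ref{fano}) under a mild extra condition, and show that without it even the full pair correlation function is insufficient.

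Finally, in Sec.~\ref{s:gaps} we solve the case of independent gaps with a power-law tail, where $\alpha$ is infinite. There the linearized theory gives the right exponent and the wrong amplitude.

\section{The Model}

Identical point particles move on the infinite line. The single file dynamics is obtained by letting independent Brownian paths cross, and exchanging labels at each crossing \cite{Harris}. Particle $i$ starts at $x_i$, with $\dots<x_0\le0<x_1<\dots$, and its displacement at time $t$ is $X_i$. We write $\sigma=\sqrt{2Dt}$, so that $\Ml=\sigma/(\sqrt\pi\rho)$. A standard normal variable is denoted by $G$, its density by $\varphi$ and its distribution function by $\Phi$.

Let $N(x)$ be the initial number of particles in $(0,x]$ for $x\ge0$, and minus the number in $(x,0]$ for $x<0$. We make two assumptions.
\begin{enumerate}
\item The law of the initial configuration is translation invariant, with density $0<\rho<\infty$.
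\item With probability one, $N(x)/x\to\rho$ as $x\to\pm\infty$.
\end{enumerate}
The second holds for every ergodic state. No higher moments and no decay of correlations are required. The lattice is included by giving it a uniform random shift.

The symbol $\E$ averages over the initial state and the noise, and $\Eth$ over the noise alone. The bracket $\langle\dots\rangle$ refers to a typical tagged particle. It is defined by the Campbell formula \cite{DVJ}: for $h\geq0$,
\begin{equation}
\E\sum_i h(x_i,X_i)=\rho\int dx\,\langle h(x,X)\rangle .
\label{campbell}
\end{equation}
For the lattice and the Poisson state this is the average used in Ref.~\cite{LB}. We write $u_\pm=\max(\pm u,0)$. The letter $C$ denotes constants which may change from line to line.

\section{The Jepsen Line}
\label{s:jepsen}

\subsection{Mean-Square-Displacement}

For a given initial configuration, the thermally averaged density at time $t$ is
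\begin{equation}
g_t(z)=\sum_i\varphi_\sigma(z-x_i),\qquad \varphi_\sigma(x)=\sigma^{-1}\varphi(x/\sigma).
\end{equation}
Regard each particle as a unit mass of fluid. Move the fluid, keeping its order and without a net flow, from the initial configuration to the profile $g_t$. Let $Y$ be the displacement of a fluid element and $W(t)=\langle Y^2\rangle$, where the bracket also averages over the fluid in the tagged particle. Thus $W$ is a squared Wasserstein distance per particle. It involves only the initial state and the heat equation.

We will show that for every initial state
\begin{equation}
\langle X^2(t)\rangle=W(t)+\Theta(t),\qquad 0\le\Theta(t)\le\frac{48\sigma}{\rho},\qquad \lim_{t\to\infty}\frac{\Theta(t)}{\Ml(t)}=1 .
\label{main}
\end{equation}
The thermal term $\Theta$ therefore forgets everything about the initial state except its density, and all the remaining memory lies in $W$. Since $W\ge0$,
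\begin{equation}
\liminf_{t\to\infty}\,\langle X^2(t)\rangle/\Ml(t)\ge1 .
\label{optimal}
\end{equation}

\subsection{Jepsen Line Method}

Draw the straight line from $(0,0)$ to $(z,t)$ in the space-time plane \cite{Jepsen,Levitt,BS}. Let $J(z)$ be the net number of particles crossing it from left to right. Exchanging labels does not change $J$, so in terms of the free end points $y_i=x_i+\sigma G_i$, with independent $G_i$,
\begin{equation}
J(z)=\#\{i:x_i\le0,\ y_i>z\}-\#\{i:x_i>0,\ y_i\le z\}.
\label{J}
\end{equation}
The same formula holds with $x_i+X_i$ in place of $y_i$. In that form at most one of the two counts is nonzero, because the order is conserved. Equation~(\ref{campbell}) then gives
\begin{equation}
\E J(z)_+=\rho\langle(X-z)_+\rangle,\qquad \E J(z)_-=\rho\langle(z-X)_+\rangle .
\end{equation}
In particular $\rho\langle X\rangle=\E J(0)=0$, so the MSD is also the variance. Integrating over $z$,
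\begin{equation}
\rho\langle X^2\rangle=\E\,\cC[J],\qquad \cC[u]\equiv2\int_0^\infty u(z)_+\,dz+2\int_{-\infty}^0u(z)_-\,dz .
\label{msdJ}
\end{equation}
This is the stationary form of a known expression for the one dimensional transport cost \cite{BL}. Bounding $J_\pm$ by the two counts in Eq.~(\ref{J}) shows that $\langle X^2\rangle\le\sigma^2$, so all these averages are finite.

The thermal mean of $J$ is
\begin{equation}
j(z)=\sum_i\Big[\Phi\Big(\frac{x_i-z}{\sigma}\Big)-\mathbf 1_{x_i>0}\Big],\qquad j'(z)=-g_t(z).
\end{equation}
It decreases strictly from $+\infty$ to $-\infty$, and it defines the fluid motion precisely. The element with label $u\in\mathbb R$ starts at $Q_0(u)=x_{\lceil u\rceil}$ and ends at the solution $Q_t(u)$ of $j(Q_t)=-u$. Moving the origin only shifts the labels, so $Y=Q_t-Q_0$ does not depend on the choice of origin. The masses crossing the Jepsen line to the right and to the left are $j_+$ and $j_-$. The argument leading to Eq.~(\ref{msdJ}) therefore gives
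\begin{equation}
\rho W=\E\,\cC[j].
\label{Wj}
\end{equation}

Now use $u_\pm=(|u|\pm u)/2$. For both signs, $\Eth J_\pm-j_\pm=(\Eth|J|-|j|)/2$. Subtracting Eq.~(\ref{Wj}) from Eq.~(\ref{msdJ}) yields $\langle X^2\rangle=W+\Theta$, with
\begin{equation}
\Theta=\frac{\E\,\theta}{\rho},\qquad \theta=\int_{-\infty}^\infty\big[\Eth|J(z)|-|j(z)|\big]dz\ \ge0 .
\label{theta}
\end{equation}
In Appendix~\ref{a:thermal} we prove that $\theta\le48\sigma$ and $\theta/\sigma\to1/\sqrt\pi$ for every configuration with $N(x)/x\to\rho$. Dominated convergence completes the proof of Eq.~(\ref{main}).

\subsection{The Transport Term}
\label{s:transport}

We measure lengths in units of $\sigma$ and masses in units of $\rho\sigma$. Define
\begin{equation}
f(x)=\frac{N(\sigma x)}{\rho\sigma}-x,\qquad \|f\|=\int|f(x)|e^{-|x|}dx .
\end{equation}
After an integration by parts, $\hat\jmath(z)=j(\sigma z)/(\rho\sigma)$ and $\hat g(z)=g_t(\sigma z)/\rho$ become
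\begin{equation}
\hat\jmath(z)=-z-\int\varphi(x-z)f(x)\,dx,\qquad \hat g=-\hat\jmath\,'.
\label{jhat}
\end{equation}
Let $c[f]=\cC[\hat\jmath]$, and let $L[f]=\hat\jmath(0)$, which is linear in $f$. Then $W=\sigma^2\E\,c[f]$. If $T$ is the zero of $\hat\jmath$,
\begin{equation}
L[f]=\int_0^T\hat g\,dz,\qquad c[f]=2\int_0^Tz\,\hat g\,dz .
\label{Lc}
\end{equation}

We will use the convex functions $\psi(x)=x^2/(1+|x|)$ and $\chi(x)=|x|\psi(x)$. For every configuration,
\begin{equation}
c[f]\le C\psi(\|f\|),\qquad \big|c[f]-L[f]^2\big|\le C\chi(\|f\|).
\label{key}
\end{equation}
To prove this, note from Eq.~(\ref{jhat}) that there is a constant $K$ with
\begin{equation}
|\hat\jmath(z)+z|\le K\|f\|,\qquad |\hat g(z)-1|\le K\|f\|\qquad(|z|\le1).
\label{flat}
\end{equation}
If $K\|f\|\le1/2$, then $|T|\le K\|f\|$. By Eq.~(\ref{Lc}) both $c$ and $L^2$ equal $T^2[1+O(\|f\|)]$, which gives Eq.~(\ref{key}). For the remaining case, observe that $x+f(x)$ has the sign of $x$. Hence for $z\ge0$
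\begin{equation}
\hat\jmath(z)_+\le\int_{-\infty}^0\varphi(x-z)|x+f(x)|\,dx\le Ce^{-z^2/2}(1+\|f\|),
\label{envelope}
\end{equation}
and likewise for $\hat\jmath_-$ when $z\le0$. So $c\le C(1+\|f\|)$. Together with $|L|\le K\|f\|$ this proves Eq.~(\ref{key}) for $K\|f\|>1/2$. Equation~(\ref{envelope}) and dominated convergence also show that $c[f]$ is continuous in the norm $\|\cdot\|$.

Since $\psi(2x)\le4\psi(x)$ and $\chi(2x)\le8\chi(x)$, Jensen's inequality gives
\begin{equation}
\psi(\|f\|)\le2\int\psi(f(x))e^{-|x|}dx,\qquad \chi(\|f\|)\le4\int\chi(f(x))e^{-|x|}dx .
\label{jensen}
\end{equation}

A weak density modulation thus costs the square of its amplitude, while a strong one costs at most its first power. The physical reason is that a free particle moves only a distance of order $\sigma$, however dense its surroundings are. The number variance counts both kinds of modulation quadratically.

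\section{Which States Behave Like the Lattice}
\label{s:class}

\subsection{The Criterion}

Define the static quantity
\begin{equation}
A(\ell)=4\,\E\Big(\sqrt{N(\ell)}-\sqrt{\rho\ell}\Big)^2 .
\end{equation}
It is always finite, since $A\le8\rho\ell$, and it obeys $A\le4V(\ell)/(\rho\ell)$. We will show that
\begin{align}
\langle X^2(t)\rangle\sim\Ml(t)\quad&\Longleftrightarrow\quad A(\ell)\to0\ \text{ as }\ell\to\infty,
\label{iff1}\\
\langle X^2(t)\rangle=O\big(t^{(1+\kappa)/2}\big)\quad&\Longleftrightarrow\quad A(\ell)=O(\ell^\kappa),\qquad 0\le\kappa<1 .
\label{iff2}
\end{align}
By Eq.~(\ref{optimal}) and the case $\kappa=0$, the MSD is of exact order $t^{1/2}$ if and only if $A$ is bounded. Every hyperuniform state, meaning $\alpha=0$, satisfies Eq.~(\ref{iff1}), as predicted in Ref.~\cite{BJC}. We will see that the converse is false. Relations between hyperuniformity and the transport distance to the uniform density were studied in Refs.~\cite{LY,HL}.

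Both statements follow from two inequalities for $\cR(t)=W(t)/\Ml(t)$:
\begin{align}
\cR(t)&\le C\int_0^\infty(1+x)e^{-x}A(x\sigma)\,dx,
\label{upper}\\
\sqrt{A(\sigma)}&\le C\sum_{k\ge0}2^{-k/4}\sqrt{\cR(2^kt)} .
\label{lower}
\end{align}
Indeed, by dominated convergence $A\to0$ is equivalent to $\cR\to0$. Similarly $A=O(\ell^\kappa)$ is equivalent to $\cR=O(\sigma^\kappa)$, because $\sum_k2^{-k(1-\kappa)/4}$ converges. Equation~(\ref{main}) then gives Eqs.~(\ref{iff1}) and (\ref{iff2}).

\subsection{Derivation of the Two Inequalities}

We use the elementary bounds
\begin{equation}
\tfrac14\psi(y-1)\le(\sqrt y-1)^2\le2\psi(y-1)\quad(y\ge0),\qquad \psi(xy)\le(|x|+x^2)\psi(y).
\label{elem}
\end{equation}
Writing $f(x)=x[N(\sigma x)/(\rho\sigma x)-1]$, they give
\begin{equation}
\E\,\psi(f(x))\le(1+|x|)\,\frac{A(|x|\sigma)}{\rho\sigma}.
\label{psiA}
\end{equation}
With Eqs.~(\ref{key}) and (\ref{jensen}) this proves Eq.~(\ref{upper}).

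For Eq.~(\ref{lower}) we bound the smoothed density, then the current, and then the particle number. The first step is the known fact that the heat flow turns a Wasserstein bound into a Hellinger bound \cite{LS}; we derive the form we need. The semigroup property gives
\begin{equation}
g_t(0)=\int\varphi_\sigma(Q_0(u))\,du,\qquad g_{2t}(0)=\int\varphi_\sigma(Q_t(u))\,du .
\end{equation}
By the triangle inequality in $L^2(du)$ and the Campbell formula,
\begin{equation}
\E\Big(\sqrt{g_t(0)}-\sqrt{g_{2t}(0)}\Big)^2\le\rho\Big\langle\int\Big(\sqrt{\varphi_\sigma(x)}-\sqrt{\varphi_\sigma(x+Y)}\Big)^2dx\Big\rangle
=2\rho\big\langle1-e^{-Y^2/8\sigma^2}\big\rangle\le\frac{\rho W(t)}{4\sigma^2}.
\end{equation}
As $t\to\infty$, $g_t(0)\to\rho$ almost surely. Since $\E g_t(0)=\rho$, the convergence also holds in $L^1$, and so $\sqrt{g_t(0)}\to\sqrt\rho$ in $L^2$. Summing over the times $2^kt$ and using Eq.~(\ref{elem}), we get for every $z$
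\begin{equation}
\E\,\psi(\hat g(z)-1)\le S^2,\qquad S=\sum_{k\ge0}\sqrt{\frac{W(2^kt)}{2^k\sigma^2}} .
\label{S}
\end{equation}

Next we bound the current $L$. In Eq.~(\ref{Lc}), the range $|z|>\epsilon$ contributes at most $c/(2\epsilon)$ to $|L|$. On the rest we use $\hat g\le2+\psi(\hat g-1)$. Thus for $0<\epsilon\le1$
\begin{equation}
|L|\le2\epsilon+\frac{c}{2\epsilon}+\int_{-1}^1\psi(\hat g-1)\,dz .
\end{equation}
The choice $\epsilon=\min(1,\sqrt c)$ gives $\psi(L)\le C[c+\int_{-1}^1\psi(\hat g-1)dz]$. Since $\E c=W/\sigma^2\le S^2$, we find $\E\psi(L)\le CS^2$.

Finally, mass conservation in the interval $(0,\sigma]$ reads
\begin{equation}
f(1)=\int_0^1(\hat g-1)\,dz+L'-L,
\end{equation}
where $L'$ is $L$ computed with the origin at $\sigma$. It has the same law as $L$. Convexity of $\psi$ and Eq.~(\ref{elem}) give $A(\sigma)\le8\rho\sigma\,\E\psi(f(1))\le C\rho\sigma S^2$, which is Eq.~(\ref{lower}).

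\section{Violation of the Fano Factor Law}
\label{s:fano}

We now examine Eq.~(\ref{fano}). We will show that it holds when $\alpha$ exists and is finite, and macroscopic density deviations carry a negligible part of the variance. The second requirement is the Lindeberg condition
\begin{equation}
\E\Big[(N(\ell)-\rho\ell)^2\,\mathbf 1_{|N(\ell)-\rho\ell|>\epsilon\ell}\Big]=o(\ell)\qquad\text{for every }\epsilon>0 .
\label{lind}
\end{equation}
It is satisfied, for instance, whenever $N(\ell)$ obeys a central limit theorem with limiting variance $\alpha\rho\ell$.

This condition cannot be dropped. For every $0\le p\le1$ we construct a state whose pair density is exactly $\rho^2$ at all distances, as in equilibrium, and for which
\begin{equation}
\langle X^2(t)\rangle\sim\big[1+(\sqrt2-1)p\big]\Ml(t).
\label{family}
\end{equation}
All these states have $V(\ell)=\rho\ell$ for every $\ell$, so Eq.~(\ref{fano}) would give $\sqrt2\,\Ml$ for each of them. The state $p=0$ has the two-point statistics of the equilibrium gas and the diffusion coefficient of the lattice.

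\subsection{The Linear Approximation}
\label{s:linear}

Replacing $c$ by $L^2$ defines $W_{lin}=\sigma^2\E L^2$. The increments of $N$ are stationary, so
\begin{equation}
\E f(x)f(y)=\frac{V(\sigma|x|)+V(\sigma|y|)-V(\sigma|x-y|)}{2\rho^2\sigma^2}.
\end{equation}
Inserting this in $L=-\int\varphi f\,dx$ and averaging over $G$,
\begin{equation}
W_{lin}=\rho^{-2}\Big[\E\,V(\sigma|G|)-\tfrac12\,\E\,V(\sqrt2\,\sigma|G|)\Big].
\label{Wlin}
\end{equation}
For finite $\alpha$ we have $V(\ell)\le C(1+\ell)$, and dominated convergence gives $W_{lin}/\Ml\to(\sqrt2-1)\alpha$.

By Eqs.~(\ref{key}) and (\ref{jensen}), $|W-W_{lin}|\le C\sigma^2\int\E\chi(f(x))e^{-|x|}dx$. Now $\chi(f)\le\epsilon f^2+f^2\mathbf 1_{|f|>\epsilon}$, so Eq.~(\ref{lind}) implies $\sigma\E\chi(f(x))\to0$ for each $x$. For $\sigma\ge1$ this quantity is at most $\sigma\E f(x)^2\le C(1+|x|)$. Hence
\begin{equation}
\sigma\,\E\chi(\|f\|)\to0,
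\label{chi0}
\end{equation}
and $W-W_{lin}=o(\sigma)$. With Eq.~(\ref{main}) this proves Eq.~(\ref{fano}) under condition~(\ref{lind}).

\subsection{A State with the Equilibrium Pair Correlation}

Baddeley and Silverman \cite{BaSi} imitated the Poisson pair correlation by placing rare clusters in cells of a fixed size. We use this idea with blocks of all sizes. Take $\rho=1$ and define
\begin{equation}
q_0=1,\qquad q_k=\frac{k}{k+1-2^{-k}}\,q_{k-1}\quad(k\ge1).
\end{equation}
Then $(k+1)q_k=\prod_{i=1}^k[1-2^{-i}/(i+1)]^{-1}\le2$. Also $q_{k-1}-q_k=q_k(1-2^{-k})/k$, and therefore
\begin{equation}
q_i=\sum_{k>i}q_k\,\frac{1-2^{-k}}{k}.
\label{flow}
\end{equation}

Cut the line into a stationary sequence of independent blocks. A block has type $k\ge0$ with probability proportional to $q_k4^{-k}$. The number of such blocks per unit length is then $\lambda q_k4^{-k}$, with $\lambda$ a normalizing constant. A block of type $k$ has length $n=2^k$ and holds $n$ particles, placed as follows.
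\begin{itemize}
\item For $k=0$ the particle is uniform in the block.
\item For $k\ge1$, choose $i$ uniformly from $\{0,\dots,k-1\}$ and divide the block into cells of length $m=2^i$. Choose one cell uniformly, and place all $n$ particles in it, independently and uniformly.
\end{itemize}
The mean block length is finite, so the assumptions of Sec.~II hold by the law of large numbers.

Given the blocks, the mean density is $1$ everywhere. The pair density is therefore $1$ for points in different blocks. Inside a block, given $i$, it is $(n-1)/m$ for points in the same cell and zero otherwise. Let $\tau_i(r)=4^{-i}(2^i-|r|)_+$. Averaging over the blocks, the pair density at separation $r$ obeys
\begin{equation}
\rho_2(r)-1=\lambda\sum_{k\ge1}q_k\frac{1-2^{-k}}{k}\sum_{i<k}\tau_i(r)-\lambda\sum_{k\ge0}q_k\tau_k(r).
\end{equation}
By Eq.~(\ref{flow}) the two sums are equal, and they converge since $\tau_i\le2^{-i}$. Hence $\rho_2\equiv1$.

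We now evaluate $A(\ell)$. Only blocks containing an end point of $(0,\ell]$ contribute to $Z=N(\ell)-\ell$. The block containing a given point has type $k$ with probability $\lambda q_k2^{-k}$. Its contribution to $Z$ has absolute value at most $2^k$, and conditional mean absolute value at most $2\ell$. Using Eq.~(\ref{elem}),
\begin{equation}
A(\ell)\le\frac8\ell\,\E\min(Z^2,\ell|Z|)\le\frac C\ell\sum_{k\ge0}\frac{2^{-k}}{k+1}\min(4^k,\ell^2)=O\Big(\frac1{\ln\ell}\Big).
\end{equation}
By Eq.~(\ref{iff1}), $\langle X^2\rangle\sim\Ml$. This is Eq.~(\ref{family}) for $p=0$.

The variance of the current $J(0)$ depends only on $\rho$ and $\rho_2$, so in this state it equals its equilibrium value at all times. What fails, in the mean square sense, is the usual identification $X\simeq J(0)/\rho$.

\subsection{Intermediate Amplitudes}

Superpose a Poisson state of density $p\rho$ and an independent block state, rescaled to density $(1-p)\rho$. The pair density is again $\rho^2$. Write $f=f_P+f_B$, where each part is centered and measured in units of $\rho\sigma$. Then
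\begin{equation}
\big|c[f]-L[f_P]^2\big|\le C\Big[\chi(\|f_P\|)+\psi(\|f_B\|)+\|f_P\|\sqrt{\psi(\|f_B\|)}\Big].
\label{super}
\end{equation}
For $\|f_B\|\le1$ this follows from the second bound in Eq.~(\ref{key}) and the linearity of $L$. For $\|f_B\|>1$ use the first bound, together with $\|f_P\|^2\le1+2\chi(\|f_P\|)$ and $1\le2\psi(\|f_B\|)$.

Equations~(\ref{jensen}) and (\ref{psiA}) give $\sigma\E\psi(\|f_B\|)\to0$. The Poisson part obeys Eq.~(\ref{chi0}), and $\sigma\E\|f_P\|^2$ is bounded. By the Cauchy-Schwarz inequality the mean of Eq.~(\ref{super}) is $o(1/\sigma)$. So $W$ is given, up to $o(\sigma)$, by Eq.~(\ref{Wlin}) with $V=p\rho\ell$. This proves Eq.~(\ref{family}).

\section{Power-Law Gaps}
\label{s:gaps}

Let the initial gaps $\zeta$ be independent, with a common continuous distribution of mean $1/\rho$ and tail
\begin{equation}
P(\zeta>x)\sim(x/b)^{-\gamma},\qquad1<\gamma<2 .
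\end{equation}
We will show that
\begin{equation}
\langle X^2(t)\rangle\sim\rho\,b^\gamma\,\frac{2^{2-\gamma}\,\Gamma(1-\gamma/2)}{\sqrt\pi\,(\gamma-1)(3-\gamma)}\Big[\gamma2^{2-\gamma}-2^{(3-\gamma)/2}\Big](Dt)^{(3-\gamma)/2}.
\label{levy}
\end{equation}

This can be compared with the linear approximation. Let $U(x)$ be the mean number of particles within a distance $x$ to the right of a given one. Then $V(\ell)=\rho\ell+2\rho\int_0^\ell[U(x)-\rho x]dx$ \cite{DVJ}, and $U(x)-\rho x\sim\rho^2b^\gamma x^{2-\gamma}/[(\gamma-1)(2-\gamma)]$ \cite{Teugels}. Equation~(\ref{Wlin}) then gives Eq.~(\ref{levy}) with $\gamma2^{2-\gamma}$ replaced by $2$ in the square bracket. Hence
\begin{equation}
\frac{\langle X^2(t)\rangle}{W_{lin}(t)}\to\frac{\gamma2^{2-\gamma}-2^{(3-\gamma)/2}}{2-2^{(3-\gamma)/2}}>1 .
\end{equation}
The ratio tends to $1$ as $\gamma\to2$, is about $1.38$ at $\gamma=3/2$, and tends to $2/\ln2-1\approx1.89$ as $\gamma\to1$. So the linear theory can underestimate the MSD as well as overestimate it.

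\subsection{Evaluation of the Amplitude}

The average is dominated by a single gap with length of order $\sigma$, an instance of the big jump principle \cite{VBB}. In Appendix~\ref{a:gap} we prove that
\begin{equation}
W(t)\sim\rho\,b^\gamma\sigma^{3-\gamma}\int_0^\infty\gamma R^{-1-\gamma}w(R)\,dR .
\label{onegap}
\end{equation}
Here $w(R)$ is the total squared displacement, at $\sigma=1$, of a fluid of unit density with one void of length $R$. Since $3-\gamma>1$, the term $\Theta$ is negligible.

Place the void at $(-R/2,R/2)$ and let $\Lambda(y)=\int_y^\infty(1-\hat g)\,dz$, so that $\Lambda(0)=R/2$. The fluid which ends at $y>0$ started at $y+\Lambda(y)$. Therefore
\begin{equation}
w(R)=2\int_0^\infty\Lambda^2(1+\Lambda')\,dy=2\int_0^\infty\Lambda^2dy-\frac{R^3}{12}.
\end{equation}
The derivative of $\mathrm{sgn}(y)\Lambda(|y|)$ has Fourier transform $R-s\,e^{-k^2/2}$, where $s=2\sin(kR/2)/k$. The term $R^3/12$ equals $2\int_0^\infty\Lambda^2dy$ for the unsmoothed void. Parseval's identity thus gives
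\begin{equation}
w(R)=\frac1\pi\int_0^\infty\frac{dk}{k^2}\Big[2Rs\big(1-e^{-k^2/2}\big)-s^2\big(1-e^{-k^2}\big)\Big].
\end{equation}
For $1<\gamma<2$ each term is absolutely integrable against $R^{-1-\gamma}dR\,dk$, so we may integrate over $R$ first. With $K_\gamma=\int_0^\infty x^{-\gamma}\sin x\,dx=\Gamma(1-\gamma)\cos(\pi\gamma/2)$,
\begin{equation}
\int_0^\infty\gamma R^{-1-\gamma}\,2Rs\,dR=\gamma2^{3-\gamma}K_\gamma k^{\gamma-2},\qquad
\int_0^\infty\gamma R^{-1-\gamma}s^2\,dR=2K_\gamma k^{\gamma-2}.
\end{equation}
The remaining integrals have the form
\begin{equation}
\int_0^\infty k^{\gamma-4}\big(1-e^{-ak^2}\big)dk=\frac{a^{(3-\gamma)/2}}{3-\gamma}\,\Gamma\Big(\frac{\gamma-1}2\Big).
\end{equation}
The reflection and duplication formulas give
\begin{equation}
\frac{2K_\gamma}{\pi}\,\Gamma\Big(\frac{\gamma-1}2\Big)=\frac{2^{2-\gamma}\,\Gamma(1-\gamma/2)}{\sqrt\pi\,(\gamma-1)} .
\end{equation}
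Inserting these in Eq.~(\ref{onegap}), with $\sigma^2=2Dt$, gives Eq.~(\ref{levy}).

\section{Summary and Conclusions}

For every homogeneous initial state, the long time MSD is the lattice MSD plus a deterministic transport cost. The factor $\sqrt2$ of Ref.~\cite{LB} and the Fano factor law of Ref.~\cite{BJC} describe the case where this cost can be linearized. The linearization can fail when rare regions, whose density is far from $\rho$ over a whole diffusion length, carry a finite share of the number variance. The fluctuations of $\sqrt N$ give such regions the correct weight. They decide whether the $t^{1/2}$ law holds and whether $D_{1/2}$ takes its minimal value. A measurement of the initial structure factor, however complete, does not by itself determine $D_{1/2}$.

Our proofs use the mapping to independent paths, so they do not cover general interactions. We have also not found the largest amplitude compatible with a given $\alpha$; Eq.~(\ref{upper}) shows only that it is at most $1+C\alpha$ times the lattice value. It would be interesting to know whether Eq.~(\ref{main}) persists for interacting particles, with the heat equation replaced by the nonlinear hydrodynamic equation.

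\appendix

\section{The Thermal Term}
\label{a:thermal}

Fix a configuration with $N(x)/x\to\rho$. By Eq.~(\ref{J}), $\eta(z)=J(z)-j(z)$ is a sum of independent centered Bernoulli variables, up to signs. Its variance is
\begin{equation}
v(z)=\sum_i\Phi\Big(\frac{x_i-z}\sigma\Big)\Phi\Big(\frac{z-x_i}\sigma\Big).
\end{equation}
Two bounds hold term by term: $v\le2\sigma g_t$, because $\Phi(-|x|)\le\frac12e^{-x^2/2}$, and $|v'|\le g_t$.

Use $u=j(z)$ as the integration variable in Eq.~(\ref{theta}). Let $v_0$ be the value of $v$ at $u=0$. The second bound gives $|v-v_0|\le|u|$. Put $\omega=\sqrt{1+v_0}$, $u=\omega s$ and $H=\Eth|u+\eta|-|u|$. Then
\begin{equation}
\frac\theta\sigma=\int_{-\infty}^\infty\frac{\omega H}{\sigma g_t}\,ds,\qquad 0\le\frac{\omega H}{\sigma g_t}\le\frac{2\omega H}{v}.
\label{thetas}
\end{equation}
We have $H\le\Eth|\eta|\le\min(\sqrt v,2v)$. Since $\eta$ is centered, we also have
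\begin{equation}
H\le2\,\Eth(|\eta|-|u|)_+\le\frac{\Eth\eta^4}{|u|^3}\le\frac{3v^2+v}{|u|^3}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $|s|>1$, then $\omega H/v\le\omega(3\omega^2+3|u|)/|u|^3\le6/s^2$.
\item If $|s|\le1$ and $\omega\ge3$, then $v\ge\omega^2-1-\omega\ge\omega^2/4$, so $\omega H/v\le2$.
\item If $|s|\le1$ and $\omega<3$, then $\omega H/v\le2\omega\le6$.
\end{itemize}
The integrand in Eq.~(\ref{thetas}) is therefore at most $12\min(1,s^{-2})$, and $\theta\le48\sigma$. A related bound for the transport cost of empirical measures appears in Ref.~\cite{BL}.

Now let $\sigma\to\infty$. Then $f(x)\to0$ for each $x$, with $|f(x)|\le C(1+|x|)$ and $C$ depending on the configuration. So $\|f\|\to0$. By Eq.~(\ref{flat}), and the same integration by parts for $v$, we have uniformly for $|z|\le\sigma$
\begin{equation}
g_t(z)\to\rho,\qquad\frac{j(z)+\rho z}{\sigma}\to0,\qquad\frac{v(z)}{\rho\sigma}\to\int\Phi(x)\Phi(-x)\,dx=\frac1{\sqrt\pi}.
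\end{equation}
Hence $\omega^2\sim\rho\sigma/\sqrt\pi$, and for fixed $s$ the solution of $j(z)=\omega s$ eventually lies in $|z|\le\sigma$. The summands of $\eta$ are bounded and $v/\omega^2\to1$. By the central limit theorem $\eta/\omega$ tends in law to $G$, and its second moment is bounded. So $H/\omega\to\E|s+G|-|s|$. Dominated convergence in Eq.~(\ref{thetas}) gives
\begin{equation}
\frac\theta\sigma\to\frac1{\sqrt\pi}\int_{-\infty}^\infty\big(\E|s+G|-|s|\big)ds=\frac{\E G^2}{\sqrt\pi}=\frac1{\sqrt\pi}.
\end{equation}

\section{Dominance of a Single Gap}
\label{a:gap}

Let $\beta=\rho\sigma(\sigma/b)^{-\gamma}$. Equation~(\ref{onegap}) states that $\E c[f]/\beta\to\int_0^\infty\gamma R^{-1-\gamma}w(R)dR$. Fix $0<\delta<1<M$. Call a gap long if it exceeds $\delta\sigma$, and let $\mathcal E$ be the event that a long gap meets the window $(-M\sigma,M\sigma)$. In this appendix $C$ may depend on the gap distribution, but not on $\sigma$, $\delta$ or $M$.

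We first need a variance bound. Let $\mathcal B$ be the event that no gap longer than $\ell_c$ meets $(0,\ell]$. For large $\ell_c$,
\begin{equation}
\E\big[(N(\ell)-\rho\ell)^2\mathbf 1_{\mathcal B}\big]\le C\big[(\ell+\ell_c)\ell_c^{2-\gamma}+\ell^2\ell_c^{2-2\gamma}\big].
\label{trunc}
\end{equation}
To see this, consider the stationary renewal process with gaps $\tilde\zeta$ conditioned to be at most $\ell_c$, and mean gap $\tilde m\le1/\rho$. On $\mathcal B$, the law of the gaps meeting the interval has density $\rho\tilde m\,P(\zeta\le\ell_c)^n\le1$ relative to that process, where $n$ is their number. So it suffices to bound the mean square in the truncated process. There $\E N(\ell)=\ell/\tilde m=\rho\ell+O(\ell\,\ell_c^{1-\gamma})$. Let $o$ and $o'$ be the distances from $0$ and from $\ell$ to the next particle on the right. Numbering the gaps from $x_1$,
\begin{equation}
\tilde mN(\ell)-\ell=o'-o-\sum_{i=1}^{N(\ell)}(\tilde\zeta_i-\tilde m).
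\end{equation}
By Wald's second identity the sum has mean square $\mathrm{Var}(\tilde\zeta)\,\ell/\tilde m$. Both $o$ and $o'$ have mean square $\E\tilde\zeta^3/(3\tilde m)\le\ell_c\E\tilde\zeta^2/(3\tilde m)$. Since $\E\tilde\zeta^2\le C\ell_c^{2-\gamma}$, Eq.~(\ref{trunc}) follows.

\emph{No long gap in the window.} For $|x|\le M$, Eq.~(\ref{trunc}) with $\ell_c=\delta\sigma$ gives
\begin{equation}
\E\big[f(x)^2\mathbf 1_{\mathcal E^c}\big]\le C\beta\big[(1+|x|)\delta^{2-\gamma}+o(1)\big],
\end{equation}
uniformly in $x$. For $|x|>M$ take $\ell_c=\ell=|x|\sigma$, and use $\psi(f)\le f^2$ on $\mathcal B$ and $\psi(f)\le|f|$ off it. The mean number of gaps longer than $\ell$ meeting the interval is at most $C\ell^{1-\gamma}$. Given such a gap, the particles on its two sides form independent ordinary renewal processes, so the mean count in the interval is at most $C\ell$. Hence $\E\psi(f(x))\le C\beta|x|^{3-\gamma}$. Equations~(\ref{key}) and (\ref{jensen}) now give
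\begin{equation}
\limsup_{\sigma\to\infty}\beta^{-1}\E\big[c[f]\mathbf 1_{\mathcal E^c}\big]\le C\big(\delta^{2-\gamma}+e^{-M/2}\big).
\label{off}
\end{equation}

\emph{A long gap in the window.} Write $c[f]\mathbf 1_{\mathcal E}$ as a sum, over the long gaps meeting the window, of $c[f]$ divided by their number. Gaps at $(\sigma x,\sigma(x+R))$ have intensity $\rho\sigma\,dx\,P(\zeta/\sigma\in dR)$. On the set $\Omega=\{R>\delta,\ -M-R<x<M\}$, this measure divided by $\beta$ converges weakly to $\gamma R^{-1-\gamma}dx\,dR$. The total masses converge too, because $\gamma>1$.

Condition on such a gap, and let $f_{x,R}$ describe the uniform fluid with a void at $(x,x+R)$. The law of large numbers on the two sides gives $\|f-f_{x,R}\|\to0$ in probability, also when $(x,R)$ varies along a convergent sequence. Renewal counts in an interval of length $\ell$ have second moment at most $C(1+\ell)^2$, so $\E\|f\|^2$ is bounded uniformly. The mean number of other long gaps meeting the window is $O(\sigma^{1-\gamma})$, which tends to zero. Since $c$ is continuous and $c\le C(1+\|f\|)$, the Campbell formula yields
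\begin{equation}
\beta^{-1}\E\big[c[f]\mathbf 1_{\mathcal E}\big]\to\int_\Omega\gamma R^{-1-\gamma}c[f_{x,R}]\,dx\,dR .
\label{on}
\end{equation}
The counting of Sec.~III\,B, with an integral over the position of the void in place of the average, gives $\int c[f_{x,R}]\,dx=w(R)$. Letting $\delta\to0$ and $M\to\infty$ in Eqs.~(\ref{off}) and (\ref{on}) proves Eq.~(\ref{onegap}).

\end{document}
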